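\documentclass[a4paper,USenglish]{lipics-v2021}
\title{Straight-Line Edge Insertion by Winding Numbers and Circulations}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Algorithms for Straight-Line Edge Insertion}
\authorrunning{Claude}
\Copyright{Claude}
\nolinenumbers

\usepackage{xspace}
\def\gei{\textsc{Geometric Edge Insertion}\xspace}
\def\croute{\textsc{Constrained Route}\xspace}
\def\minmin{\textsc{Min-Min}\xspace}
\def\opt{\mathsf{opt}}
\def\cn{\mathcal{N}}
\newtheorem{fact}[theorem]{Fact}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a planar graph on $n$ vertices, and let $s,t$ be two non-adjacent vertices. In \gei the goal is a planar straight-line drawing of $G$ in which the segment $st$ crosses as few edges as possible. Radermacher and Rutter (GD'18) left the complexity of this problem open, even when the embedding of $G$ is given. We show that the possible sets of crossed edges are described by a system of difference constraints with two integer variables per vertex. This description has the following consequences.

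For a given embedding, \gei reduces to one minimum-cost circulation of linear size. It can therefore be solved in deterministic $n^{1+o(1)}$ time, and it satisfies a min-max theorem. Radermacher and Rutter had obtained a $(\Delta-2)$-approximation for maximum degree $\Delta$ and a randomized $O(4^kn)$-time algorithm for $k$ crossings.

We then optimize over \emph{all} planar embeddings of $G$ within the same time bound. This is the straight-line counterpart of the edge insertion theorem of Gutwenger, Mutzel and Weiskircher. Both algorithms allow edge weights and have strongly polynomial versions.

Finally, in the dual graph the problem asks for two non-crossing edge-disjoint paths, one of which is as short as possible. We prove that this becomes \textsf{NP}-hard in undirected planar graphs once the two paths may cross.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider a planar graph $G$ to which we must add one more edge $st$, keeping $G$ itself free of crossings. How few crossings can the new edge have? This question is the basic step of the planarization method in graph drawing. It has been studied in two models: \textbf{(i)} \emph{topological} insertion, where edges are arbitrary curves, and \textbf{(ii)} \emph{geometric} insertion, where all edges, including $st$, are line segments. In either model the embedding of $G$ may be \emph{fixed} by the input or \emph{variable}. As usual, an embedding specifies the cyclic order of the edges around each vertex, and the outer face may be chosen freely.

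Topological insertion is well understood. For a fixed embedding it is a shortest path problem in the dual graph. Gutwenger, Mutzel and Weiskircher~\cite{gmw} solved the variable case in linear time, and there are extensions to inserting a vertex~\cite{cgmw} or several edges~\cite{ch}. The requirement that $G$ stay planar matters, since computing the crossing number of $G+st$ is \textsf{NP}-hard~\cite{cm}.

An optimal topological insertion need not be drawable with straight lines. Eades, Hong, Liotta, Katoh and Poon~\cite{eades} showed that there is only one obstruction: a vertex that is the left endpoint of one crossed edge and the right endpoint of another. Radermacher and Rutter~\cite{rr} introduced the resulting optimization problem, \gei, for a fixed embedding. They showed that its optimum can exceed the topological one by an arbitrarily large factor. They gave a linear-time algorithm for maximum degree $\Delta\le5$, a $(\Delta-2)$-approximation, and a randomized $O(4^kn)$-time algorithm for $k$ crossings. The complexity of the general problem remained open. Even for deciding whether the two optima coincide, they had a polynomial algorithm only in a special case. We know of no earlier polynomial algorithm for a variable embedding.

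Radermacher and Rutter also showed that a dual $s$--$t$ path can be made straight exactly when there is a second dual $s$--$t$ path that is edge-disjoint from it and does not cross it. This links the problem to \minmin, which asks for two disjoint $s$--$t$ paths such that the shorter one is as short as possible. Edge-disjoint \minmin is \textsf{NP}-hard in general undirected graphs~\cite{eilam,gs} and in planar digraphs~\cite{gs2}. Guo and Shen~\cite{gs} gave a polynomial algorithm for \emph{vertex-disjoint} \minmin in undirected planar graphs. Expanding dual vertices into grids of zero length suggests another approach to the fixed-embedding case through their result. We have not seen this connection made, and we do not use it. Their result does not address the choice of an embedding.

\paragraph*{Our Results and Techniques}
All our algorithms rest on a description of the feasible crossing sets by difference constraints.

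\begin{theorem}\label{thm:structure}
Let $G$ be a connected plane graph, let $s,t$ be non-adjacent vertices, and let $H=G-\{s,t\}$. In linear time one can compute labels $\lambda(v,u)=-\lambda(u,v)\in\{-1,0,1\}$ for the edges $vu$ of $H$ with the following property. For every $X\subseteq E(H)$, there is a planar straight-line drawing of $G$ with the given embedding in which $st$ crosses only edges of $X$ if and only if there are $p,q:V(H)\to\mathbb Z$ such that
\begin{align}
p(v)\le q(v)&\le p(v)+1 &&\text{for all } v\in V(H),\label{eq:vertex}\\
q(v)-1\le p(u)+\lambda(v,u)&\le q(v) &&\text{for all $(v,u)$ with } vu\in E(H),\label{eq:edge}\\
p(u)+\lambda(v,u)&=p(v) &&\text{for all } vu\in E(H)\setminus X.\label{eq:free}
\end{align}
\end{theorem}

The label $\lambda$ records signed crossings with one reference curve from $s$ to $t$, so its sum along a closed walk is a winding number. This is a standard device, used for example for flows on surfaces~\cite{cen} and, modulo two, for separating points by obstacles~\cite{klssx}. Describing dual flows by potentials is also classical~\cite{hassin}. Our observation concerns the left/right obstruction. Along the curve it relates crossings that may be far apart. In terms of integer potentials it says only that the values seen from a vertex span an interval of length at most one, and this is a convex condition. We obtain the following results.

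\begin{itemize}
\item \emph{\gei with a fixed embedding can be solved in deterministic $n^{1+o(1)}$ time.}
\end{itemize}

Indeed, minimizing $\sum_{vu}|p(u)+\lambda(v,u)-p(v)|$ subject to \eqref{eq:vertex} and \eqref{eq:edge} is the dual of a minimum-cost circulation problem. The circulation itself is a certificate of optimality.

\begin{itemize}
\item \emph{The minimum number of crossings equals the maximum value of a packing of closed walks around $s$, where a walk earns its winding number and may pay one unit to traverse two consecutive edges without occupying them.}
\end{itemize}

Next we let the embedding vary. In the topological model the triconnected components between $s$ and $t$ can be treated independently~\cite{gmw}. In the geometric model they interact, because flipping a component exchanges left and right at the vertices it shares with its neighbors. We show that eight states per separation pair capture this interaction, and that every transition is again a circulation problem.

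\begin{itemize}
\item \emph{\gei over all planar embeddings can be solved in deterministic $n^{1+o(1)}$ time.}
\end{itemize}

Both bounds hold for polynomially bounded integer edge weights. For arbitrary non-negative integer weights we use $O(n^2\log^2n)$ arithmetic operations. Lastly, we show that the non-crossing condition in the two-path formulation is what makes it tractable.

\begin{itemize}
\item \emph{It is \textsf{NP}-complete to decide whether an undirected planar graph has two edge-disjoint $s$--$t$ paths one of which is a shortest $s$--$t$ path.}
\end{itemize}

\section{Preliminaries}
\label{sec:prelims}

The input is a simple connected planar graph $G$ with weights $w:E(G)\to\mathbb Z_{\ge0}$ and two non-adjacent vertices $s,t$. A \emph{drawing} is a planar straight-line drawing of $G$ with no vertex in the interior of the segment $st$. Its \emph{cost} is the total weight of the edges crossing this segment. Plane graphs are embedded in the oriented sphere. Auxiliary plane graphs may be disconnected or have parallel edges. Each edge $vu$ has two \emph{darts}, $(v,u)$ and $(u,v)$.

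\subparagraph*{Routes and Labelings.}
A \emph{route} from a face $F$ to a face $F'$ is a simple directed path from $F$ to $F'$ in the dual graph, possibly of length zero. Its \emph{weight} is the total weight of the edges it crosses. Each crossed edge has one endpoint on the left of the route and one on the right. A \emph{labeling} is a map $x$ from the vertices to $\{0,1\}$. A dual walk is \emph{compatible} with $x$ if at every crossing the left endpoint has label $1$ and the right endpoint has label $0$. It is \emph{consistent} if it is compatible with some labeling. Every compatible dual walk contains a compatible route with the same ends.

An \emph{$st$-route} leads from a face incident to $s$ to a face incident to $t$. It is \emph{trimmed} if only its first face is incident to $s$ and only its last face is incident to $t$. Every $st$-route contains a trimmed one, and a trimmed route crosses no edge incident to $s$ or $t$. We use the following form of the theorem of Eades et al.

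\begin{fact}[{\cite[Theorem~1]{eades}}]\label{fact:stretch}
For every consistent trimmed $st$-route in a plane graph $G$, there is a drawing with the same embedding in which the segment $st$ crosses exactly the edges crossed by the route. It can be computed in linear time on a real RAM.
\end{fact}

Conversely, take any drawing and give label $1$ to exactly the vertices strictly to the left of the line from $s$ to $t$. The segment $st$ traces a dual walk compatible with this labeling. Hence the minimum cost of a drawing with a given embedding equals the minimum weight of a consistent $st$-route. Our algorithms output an embedding and such a route, and Fact~\ref{fact:stretch} supplies the coordinates.

\subparagraph*{Dual Flows.}
Let $\varphi$ be an integer function on darts with $\varphi(v,u)=-\varphi(u,v)$. We regard $\varphi(v,u)$ as flow crossing the edge with $v$ on its left, that is, from the face on the right of $(v,u)$ to the face on its left. The net inflow of a face is thus the sum of $\varphi$ over the darts that have this face on their left. We call $\varphi$ a \emph{unit flow} from $F$ to $F'$ if its net inflows are those of a route from $F$ to $F'$. By flow decomposition, a unit flow contains a route from $F$ to $F'$ that crosses edges only in the direction of positive flow.

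\begin{fact}\label{fact:potential}
Let $\lambda$ be a unit flow from $F$ to $F'$ in a plane graph $H$. The unit flows from $F$ to $F'$ are exactly the functions
\[
\varphi_p(v,u)=\lambda(v,u)+p(u)-p(v),\qquad p:V(H)\to\mathbb Z.
\]
\end{fact}
\begin{proof}
The boundary of a face is a union of closed walks, along which differences of $p$ sum to zero. So $\varphi_p$ has the same net inflows as $\lambda$. Conversely, let $\varphi$ be a unit flow. The sum of $\varphi-\lambda$ along a directed simple cycle is its total net inflow into the faces on the left of the cycle, which is zero. Thus summing $\varphi-\lambda$ along paths from a root in each component defines a function $p$ with $\varphi=\varphi_p$.
\end{proof}

\subparagraph*{Circulations.}
Let $\cn$ be a directed network in which each arc $a=(i,j)$ has an integer cost $c_a$ and an integer capacity $\kappa_a\ge0$. For an integer vector $y$ indexed by the nodes, put
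\[
\Psi(y)=\sum_{a=(i,j)}\kappa_a\max\{0,\;y_j-y_i-c_a\}.
\]

\begin{fact}\label{fact:circulation}
The minimum of $\Psi$ equals $-\sum_a c_af_a$, where $f$ is an integral minimum-cost circulation. If $\cn$ has $O(n)$ nodes and arcs, a minimizer can be found with $T(n)=O(n^2\log^2n)$ arithmetic operations. If costs and capacities are polynomially bounded, it can be found in deterministic time $T(n)=n^{1+o(1)}$.
\end{fact}
\begin{proof}
For every $y$ we have $\Psi(y)\ge\sum_af_a(y_j-y_i-c_a)=-\sum_ac_af_a$. The residual network of $f$ has no negative cycle. Add a root with arcs of cost zero to all nodes, and let $y$ be the distances from the root. Then $y_j-y_i\le c_a$ whenever $f_a<\kappa_a$, and $y_j-y_i\ge c_a$ whenever $f_a>0$. Hence equality holds.

The time bounds are those for minimum-cost flow of Orlin~\cite{orlin} and of van den Brand et al.~\cite{vdb}. The distances need just one more such computation. Send one unit from the root to every node along residual arcs, ignoring their capacities. In an optimal solution, every path from the root along arcs carrying flow is a shortest path.
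\end{proof}

\subparagraph*{SPQR Trees.}
We recall the standard decomposition of a $2$-connected planar graph~\cite{dbt}, which is computable in linear time~\cite{gm}. Each node of the SPQR tree has a \emph{skeleton}. This is a cycle, a \emph{bond} (two vertices joined by at least three edges), or a simple $3$-connected graph. Adjacent nodes share a \emph{virtual edge}, whose endpoints are its \emph{poles}. The graph is recovered by gluing the skeletons along their virtual edges and deleting these edges. The nodes containing a given vertex form a subtree, and the skeletons have total size $O(n)$. The embeddings of the graph are obtained by choosing an embedding of each skeleton independently. A skeleton other than a bond has a unique embedding up to reflection.

\section{Potentials for Consistent Routes}
\label{sec:potentials}

We work with a slightly more general problem, which we will need in Section~\ref{sec:variable}. An instance of \croute consists of an edge-weighted plane graph $H$, two faces $F,F'$, a set $Z$ of \emph{forbidden} edges, and prescribed labels for some vertices. We seek a minimum-weight route from $F$ to $F'$ that avoids $Z$ and is compatible with a labeling extending the prescribed labels.

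\subparagraph*{Constructing the labels.}
Choose any route from $F$ to $F'$ as the \emph{reference route}. It need not be consistent and may cross $Z$. Let $\lambda$ be its unit flow. Thus $\lambda(v,u)$ is $1$ if the route crosses $vu$ with $v$ on its left, $-1$ if it does so with $v$ on its right, and $0$ otherwise.

\begin{lemma}\label{lem:potential}
Let $x$ be a labeling of $H$ and let $X\subseteq E(H)$. There is a route from $F$ to $F'$ that is compatible with $x$ and crosses only edges of $X$ if and only if there is $p:V(H)\to\mathbb Z$ such that $p$ and $q=p+x$ satisfy \eqref{eq:edge} and \eqref{eq:free}. Given $p$, such a route can be found in linear time.
\end{lemma}
\begin{proof}
Subtracting $p(v)$ shows that \eqref{eq:edge} is equivalent to
\begin{equation}\label{eq:sign}
x(v)-1\le\varphi_p(v,u)\le x(v)\qquad\text{for every dart }(v,u).
\end{equation}
Condition \eqref{eq:free} says that $\varphi_p$ vanishes outside $X$.

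$(\Rightarrow)$ By Fact~\ref{fact:potential}, the unit flow of the route is $\varphi_p$ for some $p$, and it vanishes outside $X$. A vertex with label $1$ is never on the right of a crossing, so its outgoing darts have values in $\{0,1\}$. A vertex with label $0$ is never on the left, so its outgoing darts have values in $\{-1,0\}$. This is \eqref{eq:sign}.

$(\Leftarrow)$ By Fact~\ref{fact:potential}, $\varphi_p$ is a unit flow from $F$ to $F'$. A search from $F$ finds a route to $F'$ that crosses edges only in the direction of positive flow. Suppose it crosses $vu$ with $v$ on its left. Then $\varphi_p(v,u)\ge1$, so $vu\in X$. Applying \eqref{eq:sign} to $(v,u)$ gives $x(v)=1$. Applying it to $(u,v)$ gives $x(u)-1\le-1$, so $x(u)=0$. The route is therefore compatible with $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
If $s$ and $t$ share a face, then by Fact~\ref{fact:stretch} some drawing has no crossing. Here we take $\lambda=0$, and $p=q=0$ is a solution for every $X$.

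Otherwise, deleting $s$ and $t$ merges the faces incident to $s$ into one face $F_s$, and those incident to $t$ into a different face $F_t$. All other faces are unchanged. The routes from $F_s$ to $F_t$ in $H$ correspond exactly to the trimmed $st$-routes in $G$. Construct $\lambda$ for $F_s$ and $F_t$. Condition \eqref{eq:vertex} says that $q-p$ is a labeling. The theorem now follows from Lemma~\ref{lem:potential}, Fact~\ref{fact:stretch} and its converse.
\end{proof}

\section{Application to a Fixed Embedding}
\label{sec:fixed}

We now encode the constraints in a network $\cn$. Let $M=1+\sum_ew(e)$. Let $\alpha_v=\beta_v$ be the prescribed label of $v$ if there is one, and otherwise let $\alpha_v=0$ and $\beta_v=1$. The network has nodes $p_v$ and $q_v$ for each $v\in V(H)$, and the following arcs.

\begin{itemize}
\item For each vertex $v$, an arc $p_v\to q_v$ of cost $\beta_v$ and an arc $q_v\to p_v$ of cost $-\alpha_v$. Both have capacity $M$.
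\item For each dart $(v,u)$, an arc $q_v\to p_u$ of cost $-\lambda(v,u)$ and an arc $p_u\to q_v$ of cost $1+\lambda(v,u)$. Both have capacity $M$.
\item For each dart $(v,u)$, an arc $p_v\to p_u$ of cost $-\lambda(v,u)$. Its capacity is $M$ if $vu\in Z$, and $w(vu)$ otherwise.
\end{itemize}

\begin{lemma}\label{lem:route}
An instance of \croute is feasible if and only if $\min\Psi<M$, and in that case its optimum is $\min\Psi$. An instance of size $n$ can be solved in $O(T(n))$ time.
\end{lemma}
\begin{proof}
View $y$ as a pair of integer functions $(p,q)$. The arcs of the first kind contribute zero to $\Psi$ exactly when $\alpha_v\le q(v)-p(v)\le\beta_v$ for all $v$. Those of the second kind contribute zero exactly when \eqref{eq:edge} holds. The two arcs of the third kind for an edge $vu$ together contribute their capacity times $|\varphi_p(v,u)|$. By integrality, an arc of capacity $M$ contributes either zero or at least $M$.

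Take a feasible route with labeling $x$. Choose $p$ so that $\varphi_p$ is its flow, and put $q=p+x$. As in Lemma~\ref{lem:potential}, condition \eqref{eq:edge} holds. So $\Psi(p,q)$ is the weight of the route, which is less than $M$.

Conversely, let $\Psi(p,q)<M$. Then $q-p$ is a labeling that extends the prescribed labels, \eqref{eq:edge} holds, and the support $X$ of $\varphi_p$ avoids $Z$. Lemma~\ref{lem:potential} gives a feasible route of weight at most $w(X)\le\Psi(p,q)$. The running time follows from Fact~\ref{fact:circulation}.
\end{proof}

If $s$ and $t$ share a face, the optimum is zero. Otherwise we apply Lemma~\ref{lem:route} to $H=G-\{s,t\}$ and the faces $F_s,F_t$, with no forbidden edges and no prescribed labels. This instance is feasible, because every embedding has a straight-line drawing with vertices in general position. We obtain the following result.

\begin{theorem}\label{thm:fixed}
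\gei with a fixed embedding can be solved in deterministic $n^{1+o(1)}$ time for polynomially bounded integer weights, and with $O(n^2\log^2n)$ arithmetic operations for arbitrary non-negative integer weights.
\end{theorem}

\subsubsection*{A Min-Max Theorem}
A \emph{tour} is a closed walk in $H=G-\{s,t\}$ divided into \emph{steps} and \emph{jumps}. A step consists of one edge, and a jump consists of one or two consecutive edges. The \emph{winding number} of a tour is the sum of $\lambda$ along it. By Fact~\ref{fact:potential}, this does not depend on the reference route. The \emph{value} of a tour is its winding number minus its number of jumps. A \emph{packing} is a multiset of tours in which each edge $e$ occurs in at most $w(e)$ steps. Jumps are not restricted.

\begin{theorem}\label{thm:minmax}
For a fixed embedding, the minimum cost of a drawing equals the maximum total value of a packing.
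\end{theorem}
\begin{proof}
If $s$ and $t$ share a face, then $\lambda=0$ and both quantities are zero. Otherwise, let $\varphi$ be the flow of an optimal consistent route in $H$. Winding numbers can be computed with $\varphi$ in place of $\lambda$. A jump $u,v,u'$ contributes $\varphi(v,u')-\varphi(v,u)$, which is at most $1$ by \eqref{eq:sign}. A jump of one edge also contributes at most $1$. The steps of a packing together contribute at most $\sum_ew(e)|\varphi(e)|$. So the value of a packing never exceeds the optimum.

For equality, take an integral minimum-cost circulation in $\cn$. By Fact~\ref{fact:circulation} and Lemma~\ref{lem:route}, its cost is the negative of the optimum. The two arcs $p_v\to p_u$ and $p_u\to p_v$ have opposite costs, so we may assume that at most one of them carries flow. Decompose the circulation into simple cycles. None has positive cost, and in particular none is $p_v\to q_v\to p_v$.

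Read an arc $p_v\to p_u$ as a step. Read a passage $p_u\to q_v\to p_{u'}$ as the jump $u,v,u'$, which has only one edge if $u=v$ or $u'=v$. In each case the cost of the passage is $1$ minus the sum of $\lambda$ along the jump. Every cycle thus becomes a tour whose value is the negative of its cost. The capacities ensure that these tours form a packing.
\end{proof}

\section{An Algorithm for Variable Embeddings}
\label{sec:variable}

For distinct vertices $s,t$ of a connected planar graph $G$, let $\opt(G,s,t)$ be the minimum weight of a consistent $st$-route over all embeddings. We follow the decomposition of Gutwenger et al.~\cite{gmw}, first into blocks and then along a path of the SPQR tree. The additional work is to keep the labels consistent.

\begin{lemma}\label{lem:blocks}
Let $B_1,\dots,B_r$ be the blocks whose edges are used by a simple $s$--$t$ path, in order. Let $c_0=s$ and $c_r=t$, and let $c_j$ be the vertex shared by $B_j$ and $B_{j+1}$ for $0<j<r$. Then $\opt(G,s,t)=\sum_j\opt(B_j,c_{j-1},c_j)$.
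\end{lemma}
\begin{proof}
Take an embedding of $G$ and a consistent $st$-route. Either $s=c_{j-1}$, or $s$ is joined to $c_{j-1}$ by a path that meets $B_j$ only at its end. In both cases the first face of the route lies in a face of $B_j$ incident to $c_{j-1}$. The same holds for the last face and $c_j$. So the route induces a consistent dual walk between such faces of $B_j$. The blocks are edge-disjoint, which proves ``$\ge$''.

For ``$\le$'', take an optimal embedding and a trimmed optimal route in each $B_j$. No crossed edge is incident to any $c_j$, so a single labeling is compatible with all these routes. Glue $B_{j+1}$ to $B_j$ at $c_j$ so that the first face of its route merges with the last face of the route in $B_j$. Attach the other blocks of $G$ arbitrarily. The routes concatenate to a consistent $st$-route.
\end{proof}

If $s,t$ are adjacent or $G+st$ is planar, then $\opt(G,s,t)=0$, and a planarity test provides the embedding. From now on we assume that $G$ is $2$-connected and $G+st$ is not planar. In particular, $s$ and $t$ share no face in any embedding.

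\subparagraph*{Pieces and sides.}
Let $\mu_1,\dots,\mu_k$ be a shortest path in the SPQR tree from a node containing $s$ to a node containing $t$. Let $e_i$ be the virtual edge shared by $\mu_i$ and $\mu_{i+1}$, directed from its smaller to its larger pole in a fixed order of the vertices. The \emph{piece} $G_i$ is the skeleton of $\mu_i$ in which each virtual edge other than $e_{i-1},e_i$ is replaced by the subgraph it represents. We call these subgraphs \emph{branches}.

The pieces have total size $O(n)$. An embedding of $G$ amounts to an independent choice of embeddings of the pieces. Since the path is shortest, $s$ lies only in $G_1$ and $t$ lies only in $G_k$. The skeletons of $\mu_1$ and $\mu_k$ are not bonds. For $k\ge2$ this is because $s$ and $t$ are not poles of any $e_i$, and for $k=1$ it is because they share no face.

In $G_i$, call the face on the left of $e_i$ \emph{side $0$} of $e_i$, and the face on its right \emph{side $1$}. In $G_{i+1}$ use the opposite convention for $e_i$. Gluing along $e_i$ then merges equally numbered sides.

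A \emph{passage} of $G_i$ is a route that crosses neither $e_{i-1}$ nor $e_i$, starts at a side of $e_{i-1}$, and ends at a side of $e_i$. For $i=1$ it starts instead at a face incident to $s$, and for $i=k$ it ends at a face incident to $t$.

\begin{lemma}\label{lem:split}
In any embedding of $G$, every $st$-route is a concatenation of passages of $G_1,\dots,G_k$, in this order, where consecutive passages end and start at the same side of $e_i$.
\end{lemma}
\begin{proof}
Let $D_i$ be the dual of $G_i$ without the duals of $e_{i-1}$ and $e_i$. The dual of $G$ is the union of the $D_i$. The graphs $D_1$ and $D'=D_2\cup\dots\cup D_k$ share only the two sides of $e_1$. The route starts in $D_1$ and ends in $D'$.

As the route is simple, it visits these two shared vertices at most twice in total. The part before the first visit lies in $D_1$, and the part after the last visit lies in $D'$. The part between them, if any, lies entirely in one of the two graphs. Hence the route is a path in $D_1$ followed by a path in $D'$. The latter starts in $D_2$, and we repeat the argument.
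\end{proof}

For each $i$ we fix one embedding $\Pi_i$ of $G_i$. If the skeleton of $\mu_i$ is a bond, we choose it so that $e_{i-1}$ and $e_i$ share a face. Otherwise $\Pi_i$ is arbitrary.

\begin{lemma}\label{lem:two}
Suppose that some embedding of $G_i$ has a passage compatible with a labeling $x$. Then $\Pi_i$ or its reflection has a passage that is compatible with $x$, uses the same sides of $e_{i-1}$ and $e_i$, and has no greater weight.
\end{lemma}
\begin{proof}
First suppose that the skeleton is a bond. The cycle formed by $e_{i-1}$ and $e_i$ separates their sides $0$ from their sides $1$. So the passage starts and ends at sides with the same number. In $\Pi_i$ or its reflection these two sides are one face, and the empty passage suffices.

Otherwise the skeleton is embedded as in $\Pi_i$ or as in its reflection, and it remains to re-embed the branches. Consider a branch $C$ with poles $u,v$. The two skeleton faces beside the virtual edge $uv$ give two \emph{outer} faces of $C$, each incident to both poles. The other faces of $C$ are \emph{inner}.

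Shorten the passage so that only its first face is incident to $s$ (if $i=1$) and only its last face is incident to $t$ (if $i=k$). We claim that neither end is an inner face of $C$. Sides of $e_{i-1}$ and $e_i$ are never inner. If the passage starts at an inner face incident to $s$, then $s$ is a pole of $C$. The passage then cannot reach an outer face of $C$, since these are incident to $s$. So it also ends at an inner face. This forces $t$ to be the other pole, and then $s$ and $t$ share a face, a contradiction. The argument for the other end is symmetric.

Thus, if the passage crosses edges of $C$ at all, it does so in a single subpath from one outer face to the other. Together with the dual of $uv$, this subpath is a simple cycle in the dual of $C+uv$. The edges crossed by this cycle form a minimal cut $(U,\overline U)$ of $C+uv$, where $U$ is the set of vertices on the left.

A minimal cut corresponds to a simple dual cycle in \emph{every} embedding. After re-embedding $C$, we therefore again have a dual path between the same outer faces that crosses the same edges. Its cycle crosses $uv$ in the same direction as before, so $U$ is still on the left. Substituting this path preserves the weight, the sides, and compatibility with $x$. We do this for every branch.
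\end{proof}

A \emph{state} of $e_i$ consists of a side of $e_i$ and labels for its two poles, so there are eight states. At $s$ and at $t$ we use a single dummy state. For states $\sigma$ of $e_{i-1}$ and $\tau$ of $e_i$, let $d_i(\sigma,\tau)$ be the minimum weight of a passage of $G_i$, in $\Pi_i$ or its reflection, that uses the specified sides and is compatible with a labeling extending the specified labels. We set $d_i(\sigma,\tau)=\infty$ if there is no such passage, in particular if $\sigma$ and $\tau$ disagree on a common pole.

\begin{lemma}\label{lem:dp}
We have $\opt(G,s,t)=\min\sum_{i=1}^kd_i(\sigma_{i-1},\sigma_i)$, where the minimum is over all sequences of states $\sigma_0,\dots,\sigma_k$.
\end{lemma}
\begin{proof}
Take an optimal embedding, route and labeling. Lemma~\ref{lem:split} splits the route into passages, and so determines a state for every $e_i$. By Lemma~\ref{lem:two}, the $i$-th passage has weight at least $d_i(\sigma_{i-1},\sigma_i)$.

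Conversely, take states with a finite sum, together with embeddings, passages and labelings attaining the values $d_i$. A vertex shared by two pieces is a pole of every $e_i$ between them. The labelings therefore agree and define a labeling of $G$. Glue the embeddings. Consecutive passages meet at the same side, so they form a compatible dual walk from a face at $s$ to a face at $t$. This walk contains a consistent $st$-route of no greater weight.
\end{proof}

\subparagraph*{Algorithm: \textsc{Insert-Segment}}
\begin{enumerate}
\item Split the input into the blocks of Lemma~\ref{lem:blocks}. Solve those of optimum zero that are detected by a planarity test, and compute the pieces of the others.
\item Compute each $d_i(\sigma,\tau)$ by two calls to \croute, one for $\Pi_i$ and one for its reflection. The edges $e_{i-1},e_i$ are forbidden, and the states give the end faces and the prescribed labels. In $G_1$ and $G_k$, first delete $s$ and $t$, respectively, and use the merged face as the end face.
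\item Minimize the sum in Lemma~\ref{lem:dp} by dynamic programming over $i$. Assemble the embedding and the route as in Lemmas~\ref{lem:dp} and~\ref{lem:blocks}.
\end{enumerate}

Each piece takes part in at most $2\cdot 8^2$ calls, and the pieces have linear total size. All other work takes linear time. This proves the main result of the section.

\begin{theorem}\label{thm:variable}
\gei over all planar embeddings can be solved in deterministic $n^{1+o(1)}$ time for polynomially bounded integer weights, and with $O(n^2\log^2n)$ arithmetic operations for arbitrary non-negative integer weights.
\end{theorem}

\section{\textsf{NP}-Hardness When the Two Paths May Cross}
\label{sec:hardness}

We now show that edge-disjoint \minmin is \textsf{NP}-hard in undirected planar graphs. We reduce from \textsc{Planar Monotone 3-SAT}, which is \textsf{NP}-complete~\cite{dbk}. An instance comes with a plane variable--clause incidence graph in which the variables lie on a line, the all-positive clauses lie above it, and the all-negative clauses lie below it. By repeating literals, we may assume that every clause has exactly three.

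We twice need to join gadgets in series. Suppose that some vertices of a plane graph have been enlarged to disjoint disks, each with two \emph{ports} on its boundary. To \emph{thread} the disks is to order them and join the second port of each to the first port of the next. The joining curves must be disjoint and must avoid the other vertices and the interiors of the disks. This can be done in polynomial time with polynomially many crossings. Subdivide loops and parallel edges, and take a straight-line drawing with distinct $x$-coordinates. Pass an $x$-monotone curve through the chosen vertices. Finally, redirect its ends to the ports in a thin annulus around each disk, crossing each incident edge $O(1)$ more times.

\paragraph*{Our Construction}
We first build a plane graph $N$ with terminals $s,t$ and some disjoint \emph{links}. A link is a curve inside a face that joins the midpoints of two edges, and every edge will have at most one link. An $s$--$t$ path is \emph{valid} if it does not use both edges of any link.

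\begin{enumerate}
\item \emph{Variables.} Join two ports by two internally disjoint paths. The \emph{true path} has one edge for each negative occurrence of the variable, and the \emph{false path} has one edge for each positive occurrence. Add a dummy edge to each.
\item \emph{Clauses.} Take ports $u,u'$ and a third vertex $m$. Add parallel edges $a,e$ between $u$ and $m$, parallel edges $b,e'$ between $m$ and $u'$, and an edge $c=uu'$. Draw them so that $a,b,c$ bound the gadget and $e,e',c$ bound an inner face. Link $e$ and $e'$ inside this face. The edges $a,b,c$ stand for the three literals.
\item \emph{Occurrences.} Following the incidence graph, link each literal edge to the edge for this occurrence in its variable gadget. This is possible because the positive occurrences of a variable are consecutive around it.
\item \emph{Series connection.} Thread the gadgets, and make the joining curves part of $N$. Let $s$ be the first port and $t$ the last. Wherever a joining curve crosses a link, replace a short part of the curve by two parallel edges, and delete the part of the link between them. This splits the link into two.
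\end{enumerate}

\begin{lemma}\label{lem:valid}
The graph $N$ has a valid $s$--$t$ path if and only if the formula is satisfiable.
\end{lemma}
\begin{proof}
An $s$--$t$ path traverses every gadget and uses exactly one edge of each parallel pair from Step~4. Consider a link from Step~3, between edges $g$ and $g'$, that was split in Step~4. If a valid path uses $g$, then at each successive parallel pair it must take the edge facing $g'$, so it cannot use $g'$. Conversely, if at most one of $g,g'$ is used, say not $g'$, then taking all edges facing $g'$ violates none of these links. So the split link has the same effect as the original one.

A traversal of a clause gadget that does not use both $e$ and $e'$ must use one of $a,b,c$. Each of $a,b,c$ is the only literal edge of some such traversal. A literal edge is available exactly when the path chosen in its variable gadget makes the literal true. Both directions follow.
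\end{proof}

We next build the final graph $N'$. Subdivide each linked edge into three edges, keeping the link on the middle one. Consider a link between edges $v_1v_2$ and $z_1z_2$, where $v_1$ and $z_1$ are on the same side of the link. Add new vertices $h_1,h_2$ and edges $h_1v_1$, $h_1z_1$, $h_2v_2$, $h_2z_2$, drawn alongside the link. This creates a hexagonal face with ports $h_1,h_2$. The hexagons are pairwise disjoint.

Erase the links and thread the hexagons. Join $s$ to the first port and $t$ to the last port by two more curves that avoid the hexagons and the other joining curves. These exist because the hexagons and curves do not separate the plane. Taking simple dual paths keeps the number of crossings polynomial. Turn every crossing with an edge of $N$ into a vertex.

The hexagons and the new joining curves form the \emph{chain}. Give its edges length $1$. Both sides of a hexagon have length $3$, so all $s$--$t$ paths in the chain have the same length $L$. Give every other edge length $L+1$.

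\begin{lemma}\label{lem:chain}
The graph $N'$ has two edge-disjoint $s$--$t$ paths, one of them shortest, if and only if $N$ has a valid $s$--$t$ path.
\end{lemma}
\begin{proof}
The shortest $s$--$t$ paths are exactly the paths in the chain. Such a path $P$ contains all the new joining curves and one side of each hexagon, and the sides can be chosen independently. After deleting $E(P)$, every port of a hexagon has degree one. Apart from these pendant vertices and isolated vertices, what remains is a subdivision of $N$ with one edge of each link removed. Some choice of removed edges leaves $s$ connected to $t$ exactly when $N$ has a valid path.
\end{proof}

The lengths are polynomially bounded, so subdividing edges makes them all equal to $1$. Membership in \textsf{NP} is clear. Lemmas~\ref{lem:valid} and~\ref{lem:chain} give our last result.

\begin{theorem}\label{thm:hard}
It is \textsf{NP}-complete to decide whether an unweighted undirected planar graph has two edge-disjoint $s$--$t$ paths one of which is a shortest $s$--$t$ path. In particular, edge-disjoint \minmin is \textsf{NP}-hard in undirected planar graphs.
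\end{theorem}

\end{document}
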